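\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Near-extremisers of the Gowers $U^k$-norms, uniformly in $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to an absolute constant, how far the $U^k$-norm of a one-bounded function $f$ on $\ZZ/N\ZZ$, $N$ a large prime, must fall short of $1$ in terms of the distance from $f$ to the polynomial phases. In particular, for an absolute constant $\eps_0>0$, the bound $\|f\|_{U^k}^{2^k}\ge1-\eps_0$ forces this distance to be at most $e^{-\sqrt k}$. Earlier arguments needed $\eps_0$ exponentially small in $k$, and we show that over general cyclic groups this loss is unavoidable.
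\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}

A function bounded by $1$ has Gowers $U^k$-norm at most $1$, with equality exactly for polynomial phases of degree less than $k$. We prove the sharp stable form of this fact, with constants independent of $k$.

\begin{definition}
Let $H$ be a finite abelian group, and write $\Delta_hf(x)=f(x)\overline{f(x+h)}$. The group $\cP_k$ of \emph{polynomial phases} of degree less than $k$ consists of the functions $\phi\colon H\to S^1$ with $\Delta_{h_1}\cdots\Delta_{h_k}\phi=1$ for all $h_1,\dots,h_k\in H$. For $f\colon H\to\CC$ with $\|f\|_\infty\le1$, set
\[
\ell_k(f)=1-\|f\|_{U^k}^{2^k},\qquad d_k(f)=\min_{\phi\in\cP_k}\big(\EE_x|f(x)-\phi(x)|^2\big)^{1/2}.
\]
For $v\ge0$ and independent uniform random points $z_1,\dots,z_k\in S^1$, set
\[
\Psi_k(v)=\EE\min\Big(1,\ v\prod_{i=1}^k|1-z_i|^2\Big).
\]
\end{definition}

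\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $k\ge1$, and let $H$ be either $\ZZ/N\ZZ$ for a prime $N\ge\exp(k^{30})$, or any non-trivial finite abelian group whose order has no prime factor below $\exp(C2^k)$. Then every $f\colon H\to\CC$ with $\|f\|_\infty\le1$ satisfies
\[
\ell_k(f)\ge C^{-1}\,\Psi_k\big(d_k(f)^2\big).
\]
Conversely, for each $0<\delta\le1/8$ there is $f\colon H\to S^1$ with $d_k(f)=\delta$ and $\ell_k(f)\le C\,\Psi_k(\delta^2)$.
\end{theorem}

For fixed $k$, Eisner and Tao \cite[Theorem 1.1]{et} proved on every compact abelian group that $d_k(f)\to0$ as $\ell_k(f)\to0$. They also asked how far from extremal the norm can be in results of this type, and studied that question for $k\le3$. Their induction loses a constant factor at each order. Keeping track of it gives $\ell_k(f)\ge C^{-k}d_k(f)^2$; compare the explicit constants in the non-commutative version \cite{bao}. We know of no better bound on $\ZZ/N\ZZ$. The general inverse theorems \cite{gtz,manners,lss} treat $k$ as fixed.

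A bound uniform in $k$ is known for $f\colon\FF_2^n\to\{\pm1\}$. Improving on \cite{akklr}, Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman \cite{bkssz} showed that such functions satisfy $\ell_k(f)\gg\min(1,2^kd_k(f)^2)$. There are related optimal testing theorems for maps $\FF_q^n\to\FF_q$ \cite{hss,km}. Those proofs restrict the function to subspaces, which $\ZZ/N\ZZ$ does not have. The answer is different too: by Theorem~\ref{thm:main}, the inequality from \cite{bkssz} is false for complex-valued functions on $\ZZ/N\ZZ$.

\subsection{Consequences}

The logarithm of $\prod_i|1-z_i|^2$ is a random walk with mean zero, so $\Psi_k$ is easy to estimate.

\begin{corollary}\label{cor:main}
Let $k$ and $H$ be as in Theorem~\ref{thm:main}, and consider functions with $\|f\|_\infty\le1$.
\begin{enumerate}
\item[(i)] There is an absolute $\eps_0>0$ such that $\|f\|_{U^k}\ge1-\eps_02^{-k}$ implies $d_k(f)\le e^{-\sqrt k}$.
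\item[(ii)] If $\eps\to0$ and $\log(1/\eps)=o(k)$, then
\[
\sup\{d_k(f):\ell_k(f)\le\eps\}=\exp\Big(-\big(\tfrac{\pi}{\sqrt6}+o(1)\big)\sqrt{k\log(1/\eps)}\Big).
\]
\item[(iii)] Let $k\to\infty$, and let the prime $N$ be large in terms of $k$. The function $f(x)=\exp(ik\cos(2\pi x/N))$ on $\ZZ/N\ZZ$ has $\|f\|_{U^k}\ge1-(\log2+o(1))2^{-k}$, but $|\EE f\overline\phi|\ll k^{-1/3}$ for all $\phi\in\cP_k$.
\end{enumerate}
\end{corollary}

Parts (i) and (iii) show that the threshold for being close to a polynomial phase is $1-\Theta(2^{-k})$. The same is true of the threshold for correlating with one by an amount independent of $k$.

\subsection{Functions with many flat derivatives}

The function in (iii) is far from every polynomial phase, and yet about half of its $(k-1)$-fold derivatives are nearly constant. The main work of the paper shows that exponentials of sparse trigonometric polynomials are the only source of this behaviour.

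\begin{theorem}\label{thm:1pc}
For each $\eps>0$ there are $\eta>0$ and $k_0$, depending only on $\eps$, with the following property. Let $k\ge k_0$, let $H$ be as in Theorem~\ref{thm:main}, and suppose $f\colon H\to S^1$ satisfies
\[
|\EE_x\Delta_{h_1}\cdots\Delta_{h_{k-1}}f(x)|\ge1-\eta
\]
for at least $\eps|H|^{k-1}$ tuples $(h_1,\dots,h_{k-1})$. Then $\|f-\phi e^{iT}\|_2\le3k^{-25}$ for some $\phi\in\cP_k$ and some $T\colon H\to\RR$ with at most $2k^{10}$ non-zero Fourier coefficients, each of size at most $\exp(k^{10})$.
\end{theorem}

\subsection{Limitations and bounds}

Our constants are effective but very poor. We expect that for large $k$ the hypothesis $\|f\|_{U^k}^{2^k}\ge1/2+\eps$ already forces $d_k(f)=o(1)$, but we do not prove this. Nor do we find, for fixed $k\ge4$, the threshold for correlation that is allowed to depend on $k$, which \cite{et} studies for $k=3$.

We have not optimised the lower bound on the prime factors of $|H|$. Some such hypothesis is needed, even for cyclic groups.

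\begin{proposition}\label{prop:two}
For each $\eta>0$ there is $c>0$ such that, for all large $k$, there are arbitrarily large cyclic groups $H$ and functions $f\colon H\to\{\pm1\}$ with $\ell_k(f)\le e^{-ck}$ and $|\EE f\overline\phi|\le\eta$ for all $\phi\in\cP_k$.
\end{proposition}

\subsection{Structure of the paper}

Section~\ref{sec:crude} gives the argument of Eisner and Tao in the form we need. Section~\ref{sec:tame} contains the main new ideas and proves Theorem~\ref{thm:1pc}. Section~\ref{sec:deduce} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Proposition~\ref{prop:two} is proved in Appendix~\ref{app:two}.

\subsection{Notation and definitions}

Implied constants are absolute. We write $\|g\|=(\EE|g|^2)^{1/2}$, $\|g\|_0=\|g-\EE g\|$, $S^hg(x)=g(x+h)$ and $\partial_hg=g-S^hg$. The \emph{frequencies} of $g$ are the characters $\chi$ with $\widehat g(\chi)=\EE g\overline\chi\ne0$. A function is \emph{$(D,A)$-sparse} if it is real, has mean zero, and has at most $D$ frequencies, with all Fourier coefficients at most $A$ in size.

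The letter $g$ will from now on denote a function $H\to S^1$. We have $\ell_j(g)=\EE_h\ell_{j-1}(\Delta_hg)$ for $j\ge2$, as well as
\begin{gather}
\Delta_{h+u}g=\Delta_hg\cdot S^h\Delta_ug,\label{eq:cocycle}\\
d_1(g)^2=2(1-|\EE g|)\le2\|g\|_0^2=2\ell_1(g)=\EE_h\|\Delta_hg-1\|^2.\label{eq:d1}
\end{gather}
If $\tau$ is real with at most $D$ frequencies, then $\|\tau\|_\infty\le\sqrt D\,\|\tau\|$, and so for any $\rho\colon H\to\CC$,
\begin{equation}\label{eq:taylor}
\|e^{i\tau}(1+\rho)-(1+i\tau+\rho)\|\le\sqrt D\,\|\tau\|\,(\|\tau\|+\|\rho\|).
\end{equation}

Outside the appendix, $k$ and $H$ are as in Theorem~\ref{thm:main}, $p$ is the least prime factor of $|H|$, and all levels $j$ satisfy $j\le k$. Taking $C$ large, we have $p\ge\exp(k^{30})$ in both cases of the theorem. Every proper subgroup of $H$ has index at least $p$.

\section{Integrating polynomial phases}\label{sec:crude}

\subsection{Groups without large subgroups}

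\begin{lemma}\label{lem:sep}
A non-constant $\phi\in\cP_k$ satisfies $|\EE\phi|\le\min\big(1/2,(k/p)^{2^{-k}}\big)$.
\end{lemma}
\begin{proof}
Let $\phi\in\cP_{r+1}\setminus\cP_r$, where $1\le r<k$. Then $\Delta_{h_1}\cdots\Delta_{h_r}\phi$ is a constant $B(h_1,\dots,h_r)$. The function $B$ is a character in each variable and is not identically $1$. By monotonicity of the Gowers norms,
\[
|\EE\phi|^{2^r}\le\EE B=\PP\big[B(h_1,\dots,h_{r-1},\cdot)\equiv1\big]\le(r-1)/p.
\]
For the last step, fix the $h_i$ one at a time: the remaining function becomes trivial only if $h_i$ falls in a proper subgroup. This gives the second bound, and hence the first when $p\ge\exp(C2^k)$. On $\ZZ/N\ZZ$ with $N>k$ prime, $\phi$ is a constant times $\exp(2\pi iP(x)/N)$ with $P\in\ZZ[x]$ of degree $r$, and Weil's bound gives $|\EE\phi|\le(r-1)/\sqrt N\le1/2$.
\end{proof}

\begin{lemma}\label{lem:kneser}
If $B\subseteq H$ has density at least $\eta\ge2/p$, then every element of $H$ is a sum of $\lceil2/\eta\rceil$ elements of $B$.
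\end{lemma}
\begin{proof}
Kneser's theorem \cite[Theorem 5.5]{tv} says that $|X+B|\ge|X|+|B|-|K|$ for non-empty $X$, where $K$ is the stabiliser of $X+B$. If $X+B\ne H$ then $|K|\le|H|/p$, so adding $B$ increases the density by at least $\eta/2$.
\end{proof}

\subsection{A bound with exponential loss}

The following is the inductive step of \cite[Theorem 1.1]{et}.

\begin{lemma}\label{lem:et}
If $j\ge2$ and $d_{j-1}(\Delta_hg)\le\delta$ for every $h$, then $d_j(g)\le20\delta$.
\end{lemma}
\begin{proof}
We may assume $\delta\le1/10$. Choose $\phi_h\in\cP_{j-1}$ within $\delta$ of $\Delta_hg$. By \eqref{eq:cocycle} and Lemma~\ref{lem:sep},
\[
\phi_{h+u}=e^{i\gamma(h,u)}\,\phi_h\,S^h\phi_u
\]
for real constants with $|\gamma(h,u)|\le5\delta$. Expanding $\phi_{h+u+v}$ in two ways gives
\[
\gamma(h+u,v)+\gamma(h,u)=\gamma(h,u+v)+\gamma(u,v),
\]
first modulo $2\pi$ and then exactly, as the terms are small. Hence $b(h)=\EE_v\gamma(h,v)$ satisfies $\gamma(h,u)=b(h)+b(u)-b(h+u)$, and $\phi'_h=e^{ib(h)}\phi_h$ satisfies $\phi'_{h+u}=\phi'_hS^h\phi'_u$.

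Put $\phi(x)=\overline{\phi'_x(0)}$. Then $\Delta_h\phi=\phi'_h$, so $\phi\in\cP_j$ and $\|\Delta_h(g\overline\phi)-1\|\le6\delta$ for all $h$. Now \eqref{eq:d1} gives $d_j(g)\le6\delta$.
\end{proof}

\begin{corollary}\label{cor:crude}
\textup{(i)} If $j\ge2$ and $d_{j-1}(\Delta_hg)\le\delta$ for a set of $h$ of density at least $\eta\ge2/p$, then $d_j(g)\le60\delta/\eta$.

\textup{(ii)} For all $j\ge1$ we have $d_j(g)^2\le10^{5j}\ell_j(g)$.
\end{corollary}
\begin{proof}
By \eqref{eq:cocycle}, $h\mapsto d_{j-1}(\Delta_hg)$ is subadditive, so (i) follows from Lemmas~\ref{lem:kneser} and~\ref{lem:et}. Part (ii) holds for $j=1$ by \eqref{eq:d1}. For the inductive step, Markov's inequality gives $\ell_{j-1}(\Delta_hg)\le3\ell_j(g)$ for at least two thirds of all $h$, and we apply (i).
\end{proof}

\section{From a few derivatives to global structure}\label{sec:tame}

\subsection{Outline of the argument}

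To avoid losing a constant at each level, we want a property that passes to $g$ as soon as it holds for a proportion $j^{-2}$ of the derivatives $\Delta_hg$. The losses are then summable. Induction with summable losses is also the strategy of \cite{bkssz}, where one inducts on the dimension.

Closeness to $\cP_j$ is not such a property. If $g=\exp(ia\Re\chi)$, differentiation multiplies the amplitude $a$ by $|1-\chi(h)|$. Thus $\log a$ performs a random walk with essentially no drift, and it crosses any proposed boundary with substantial probability.

We therefore admit all functions near $\phi e^{iT}$, where $T$ is sparse but possibly very large, and measure them by a sum of logarithms of Fourier coefficients. When this sum is large, one differentiation is very unlikely to change it by much in relative terms. It can be used only because $g$ essentially determines $T$, which we prove first.

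From now on $J$ is a sufficiently large absolute constant and $j\ge J$. Implied constants do not depend on $J$.

\begin{definition}
A \emph{$j$-chart} for $g$ is a factorisation $g=\phi e^{iT}(1+\rho)$ in which $\phi\in\cP_j$, $T$ is $(j^{13},\exp(j^{11}))$-sparse, and $\|\rho\|\le j^{-22}$. Its \emph{logarithm} is $\lambda=iT+\rho$.

A \emph{mode} is a pair $\mu=(\chi,\pm)$ with $\chi$ a non-trivial character. For any $\lambda\colon H\to\CC$, put $a_{\chi,+}(\lambda)=\widehat{\Re\lambda}(\chi)$ and $a_{\chi,-}(\lambda)=\widehat{\Im\lambda}(\chi)$, and define the \emph{entropy}
\[
\cE_j(\lambda)=\sum_\mu\log\big(1+j^{60}|a_\mu(\lambda)|^2\big).
\]
We call $g$ \emph{$j$-tame} if it has a $j$-chart whose logarithm satisfies $\cE_j(\lambda)\le j^{10}$.
\end{definition}

\begin{proposition}\label{prop:tame}
Let $j>J$. If $\Delta_hg$ is $(j-1)$-tame for at least $j^{-2}|H|$ values of $h$, then $g$ is $j$-tame.
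\end{proposition}

We split the proof into three lemmas. Write $\lambda_h=\lambda+\overline{S^h\lambda}$ and $m_{\chi,\pm}(h)=|1\pm\chi(h)|^2$, so that
\begin{equation}\label{eq:mult}
\sum_\mu|a_\mu(\lambda)|^2=\|\lambda\|_0^2,\qquad|a_\mu(\lambda_h)|^2=m_\mu(h)\,|a_\mu(\lambda)|^2.
\end{equation}
For random $h$, the value $\chi(h)$ is uniform on at least $p$ equally spaced points of $S^1$. In particular,
\begin{equation}\label{eq:small}
\PP_h[m_\mu(h)\le\sigma^2]\le\sigma+1/p\qquad(\sigma>0).
\end{equation}

\begin{lemma}\label{lem:derive}
Let $j>J$, and fix a $j$-chart $g=\phi e^{iT}(1+\rho)$ with logarithm $\lambda$. For all $h$ outside a set of density at most $j^{-4}$, the logarithm $\lambda'$ of every $(j-1)$-chart $\Delta_hg=\phi'e^{iT'}(1+\rho')$ satisfies
\[
\|\lambda'-\lambda_h\|_0\ll j^7(\|\rho\|+\|\rho'\|)^2.
\]
\end{lemma}

\begin{lemma}\label{lem:integrate}
Under the hypotheses of Proposition~\ref{prop:tame}, $g$ has a $j$-chart.
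\end{lemma}

\begin{lemma}\label{lem:entropy}
Let $\lambda$ be the logarithm of a $j$-chart, with $\cE_j(\lambda)>j^{10}$. Then $\cE_{j-1}(\lambda_h)\ge(1-2/j)\cE_j(\lambda)$ for all $h$ outside a set of density $O(j^{-3})$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:tame} assuming these lemmas]
For $a,b\in\CC$,
\[
\log(1+|a+b|^2)\le\log(1+|a|^2)+\frac{2|a||b|+|b|^2}{1+|a|^2}\le\Big(\sqrt{\log(1+|a|^2)}+|b|\Big)^2.
\]
By the triangle inequality in $\ell^2$, it follows that $\cE_{j-1}^{1/2}$ is $j^{30}$-Lipschitz with respect to $\|\cdot\|_0$.

Take the chart given by Lemma~\ref{lem:integrate}, and suppose that its logarithm has $\cE_j(\lambda)>j^{10}$. Since $J$ is large, there is an $h$ outside the exceptional sets of Lemmas~\ref{lem:derive} and~\ref{lem:entropy} for which $\Delta_hg$ is $(j-1)$-tame. For this $h$,
\[
j^5-2j^4\le\cE_{j-1}(\lambda_h)^{1/2}\le(j-1)^5+O(j^{30+7-44}),
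\]
which is false for large $j$.
\end{proof}

\subsection{Uniqueness of logarithms}

\begin{lemma}\label{lem:rigid}
Let $\phi\in\cP_k$ and let $T$ be $(3j^{13},3\exp(j^{11}))$-sparse. If $\|\phi e^{iT}-1\|\le r\le j^{-7}$, then $\phi$ is constant and $\|T\|\le3r$.
\end{lemma}
\begin{proof}
Write $D=3j^{13}$ and $A=3\exp(j^{11})$, and set
\[
F(u)=\sum_\chi|\widehat T(\chi)|\,|1-\chi(u)|,\qquad U=\{u\in H:F(u)\le1/2\}.
\]
The function $F$ is subadditive. Divide $S^1$ into $Q=\lceil4\pi AD\rceil$ equal arcs. If $\chi(u)$ and $\chi(u')$ lie in the same arc for every frequency $\chi$ of $T$, then $u-u'\in U$. So $U$ has density at least $Q^{-D}=\exp(-O(j^{24}))>1/p$.

Suppose $F(u)\le1$, and put $\tau=\partial_uT$. Then $\|\tau\|_\infty\le1$ and $\|\Delta_u\phi-e^{-i\tau}\|\le2r$. Hence $|\EE\Delta_u\phi|\ge\cos1-2r>1/2$, so $\Delta_u\phi$ is constant by Lemma~\ref{lem:sep}, and $\|e^{i\tau}\|_0\le2r$. Since $|e^{ia}-e^{ib}|\ge|a-b|\sin1$ for $a,b\in[-1,1]$, and $\tau$ has mean zero, we get
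\[
\|\partial_uT\|\le3r,\qquad F(u)\le3r\sqrt D\le1/2.
\]

It follows that $U$ is closed under addition. It is thus a subgroup of index less than $p$, so $U=H$. From $T=\EE_u\partial_uT$ we now obtain $\|T\|\le3r$. Finally $\|\phi-1\|\le4r<1/2$, so $\phi$ is constant.
\end{proof}

\begin{corollary}\label{cor:unique}
Suppose $g=\phi e^{iT}(1+\rho)=\phi'e^{iT'}(1+\rho')$, where $\phi,\phi'\in\cP_k$, the functions $T,T'$ are real, $T-T'$ is $(3j^{13},3\exp(j^{11}))$-sparse, and $r=\|\rho\|+\|\rho'\|\le j^{-7}$. Then
\[
\|(iT+\rho)-(iT'+\rho')\|_0\ll j^7r^2.
\]
\end{corollary}
\begin{proof}
The function $\phi\overline{\phi'}e^{i(T-T')}$ is within $r$ of $1$. By Lemma~\ref{lem:rigid}, $\|T-T'\|\le3r$ and $\phi\overline{\phi'}=e^{i\alpha}$ for a real constant $\alpha=O(r)$. So $1+\rho'=e^{i\tau}(1+\rho)$ with $\tau=\alpha+T-T'$. By \eqref{eq:taylor}, $\|\rho'-\rho-i\tau\|\ll j^7r^2$, as required.
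\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:derive}]
We have $\Delta_hg=\Delta_h\phi\cdot e^{i\partial_hT}(1+\rho_h)$, where $1+\rho_h=\Delta_h(1+\rho)$. Since $|1+\rho|=1$, we have $\|\rho_h\|\le2\|\rho\|$. Also
\[
i\partial_hT+\rho_h=\lambda_h+\rho\,\overline{S^h\rho}.
\]
Now $\EE_h\|\rho\,\overline{S^h\rho}\|^2=\|\rho\|^4$, so $\|\rho\,\overline{S^h\rho}\|\le j^2\|\rho\|^2$ outside a set of density at most $j^{-4}$. For the remaining $h$, apply Corollary~\ref{cor:unique} to the two factorisations of $\Delta_hg$.
\end{proof}

\subsection{Constructing a chart}

A tame function has a chart with much better parameters than the definition demands.

\begin{lemma}\label{lem:prune}
If $g$ is $j$-tame, then $\|g-\phi e^{iT}\|\le3j^{-25}$ for some $\phi\in\cP_j$ and some $(2j^{10},\exp(j^{10}))$-sparse $T$.
\end{lemma}
\begin{proof}
Let $g=\phi_0e^{iT_0}(1+\rho)$ be a $j$-chart with $\cE_j(\lambda)\le j^{10}$. Let $T$ be the part of the Fourier expansion of $\Im\lambda$ on the non-trivial $\chi$ with $|a_{\chi,-}(\lambda)|\ge j^{-30}$. The entropy bound makes $T$ $(2j^{10},\exp(j^{10}))$-sparse.

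Since $\Re\lambda=\Re\rho=-|\rho|^2/2$, we have $|a_{\chi,+}(\lambda)|\le j^{-44}$. So every mode of $\lambda-iT$ has size at most $j^{-30}$. As $t\le2\log(1+t)$ on $[0,1]$, this gives $\|\lambda-iT\|_0^2\le2j^{-50}$.

Put $\tau=T_0-T$. Then $i\tau+\rho=\lambda-iT$, so $\|\tau\|\ll j^{-22}$. By \eqref{eq:taylor}, the function $g\overline{\phi_0}e^{-iT}=e^{i\tau}(1+\rho)$ is within $O(j^{-37})$ of $1+\lambda-iT$. By \eqref{eq:d1} it is therefore within $3j^{-25}$ of a unimodular constant, which we absorb into $\phi_0$.
\end{proof}

We now extend this structure from a few directions to all directions, and then integrate a real-valued cocycle by averaging. For earlier uses of such averaging see \cite{cs,et}. Both steps, the first again relying on the absence of large subgroups, have counterparts in \cite[\S3]{manners}.

\begin{proof}[Proof of Lemma~\ref{lem:integrate}]
By Lemma~\ref{lem:kneser}, each $h\in H$ is a sum of $2j^2$ elements $u$ for which $\Delta_ug$ is $(j-1)$-tame. Put $\delta=7j^{-23}$ and $D=4j^{12}$. By \eqref{eq:cocycle} and Lemma~\ref{lem:prune}, for every $h$ there are $\phi_h\in\cP_{j-1}$ and a $(D,\exp(j^{11}))$-sparse $T_h$ with
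\[
\|\Delta_hg-\phi_he^{iT_h}\|\le\delta.
\]
Using \eqref{eq:cocycle} again, Lemma~\ref{lem:rigid} gives $\|T_{h+u}-T_h-S^hT_u\|\le9\delta$. Averaging over $u$, we find that $\Theta=\EE_uT_u$ satisfies $\|\partial_h\Theta-T_h\|\le9\delta$ for all $h$.

We next approximate $\Theta$ by a sparse function. Treating the frequencies of $T_h$ separately from the other characters, we have
\[
\sum_\chi\min\big(|1-\chi(h)|^2|\widehat\Theta(\chi)|^2,\ \delta^2/D\big)\le82\delta^2.
\]
Each non-trivial $\chi$ has $|1-\chi(h)|\ge1$ for at least a third of all $h$, and $\EE\Theta=0$. So
\[
\sum_\chi\min\big(|\widehat\Theta(\chi)|^2,\ \delta^2/D\big)\le246\delta^2.
\]
Let $T$ be the part of $\Theta$ on the characters with $|\widehat\Theta(\chi)|^2\ge\delta^2/D$. Then $T$ is $(246D,\exp(j^{11}))$-sparse, and $\|\Theta-T\|\le16\delta$.

For every $h$, the function $\Delta_h(ge^{-iT})$ is now within $42\delta$ of $\phi_h$. Lemma~\ref{lem:et} gives $d_j(ge^{-iT})\le840\delta\le j^{-22}$. Since $246D\le j^{13}$, we have a $j$-chart.
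\end{proof}

\subsection{The entropy rarely drops}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Write $\cE=\cE_j(\lambda)$, $t_\mu=j^{60}|a_\mu(\lambda)|^2$ and $w_\mu=t_\mu/(1+t_\mu)$. Then $w_\mu\le\log(1+t_\mu)$, so $\sum_\mu w_\mu\le\cE$. Each frequency of $T$ contributes $O(j^{11})$ to $\cE$, and the other characters contribute at most $j^{60}\|\rho\|^2$ in total. Thus $\cE\ll j^{24}$, and in particular $p\ge\cE^3$.

For $s\ge0$ and $0<\kappa\le1$ we have $\log(1+\kappa s)\ge\log(1+s)-\frac s{1+s}\log\frac1\kappa$. Take $\kappa=(1-1/j)^{60}$ and $s=t_\mu m_\mu(h)\le4t_\mu$. By \eqref{eq:mult},
\begin{equation}\label{eq:ent1}
\cE_{j-1}(\lambda_h)\ge\sum_\mu\log\big(1+t_\mu m_\mu(h)\big)-\frac{244}j\sum_\mu w_\mu.
\end{equation}

Let $\sigma=1/\cE$ and $r=1-\sigma^2$. Put $z_{\chi,\pm}=\mp\chi(h)$, so that $m_\mu=|1-z_\mu|^2$. Dropping the subscript $\mu$, we claim that
\begin{equation}\label{eq:ent2}
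\log\frac{1+tm}{1+t}\ge w\log|1-rz|^2+\frac{w(1-w)(m-1)^2}{32}-2\cdot1_{m<\sigma^2}\log(1+t).
\end{equation}
Note that $|1-rz|^2=\sigma^4+rm\le\max(m,\sigma^2)$. If $m<\sigma^2$, the left side of \eqref{eq:ent2} is at least $-\log(1+t)$, and the right side is at most $w/32-2\log(1+t)$, which suffices. If $m\ge\sigma^2$, write the left side as $G(w)=\log(1-w+wm)$. Then $G(0)=0$, $G(1)=\log m\ge\log|1-rz|^2$ and $G''\le-(m-1)^2/16$ on $[0,1]$, which again gives \eqref{eq:ent2}.

Sum \eqref{eq:ent2} over all modes, using $(m-1)^2=3-4\Re z+2\Re z^2$. This gives
\begin{equation}\label{eq:ent3}
\sum_\mu\log(1+t_\mu m_\mu)\ge\cE+\frac3{32}\sum_\mu w_\mu(1-w_\mu)+X_1+X_2-X_3,
\end{equation}
where
\begin{align*}
X_1&=-2\Re\sum_{n\ge1}\frac{r^n}n\sum_\mu w_\mu z_\mu^n,\\
X_2&=\frac1{16}\Re\sum_\mu w_\mu(1-w_\mu)(z_\mu^2-2z_\mu),\\
X_3&=2\sum_\mu1_{m_\mu<\sigma^2}\log(1+t_\mu).
\end{align*}
For $1\le n<p$ the map $\chi\mapsto\chi^n$ is injective. Applying orthogonality to each sign separately, we get $\EE_h|\sum_\mu c_\mu z_\mu^n|\le2\sqrt\cE$ whenever $0\le c_\mu\le w_\mu$. For $n\ge p$ we use the trivial bound $\cE$. Hence
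\[
\EE_h|X_1|\ll\sqrt\cE\log\frac1{\sigma^2}+\frac{\cE}{p\sigma^2}\ll\sqrt\cE\log\cE,\qquad\EE_h|X_2|\ll\sqrt\cE.
\]
Also $\EE_hX_3\ll1$ by \eqref{eq:small}. By Markov's inequality, $|X_1|+|X_2|+X_3\le\cE/j$ outside a set of density $O(j\cE^{-1/2}\log\cE)=O(j^{-3})$.

It remains to pay for the last term of \eqref{eq:ent1}. Every mode satisfies
\[
\frac{244}jw\le\frac3{32}w(1-w)+\frac{\log(1+t)}j.
\]
This is clear if $\log(1+t)\ge244$. Otherwise $1-w\ge e^{-244}$, and it holds because $J$ is large. Summing over the modes and combining with \eqref{eq:ent1} and \eqref{eq:ent3} gives $\cE_{j-1}(\lambda_h)\ge\cE-2\cE/j$.
\end{proof}

This completes the proof of Proposition~\ref{prop:tame}.

\subsection{Iterating down to bounded order}

\begin{corollary}\label{cor:wild}
Let $J\le j_0\le j$, and suppose $g$ is not $j$-tame. Then
\[
\PP_{h_1,\dots,h_{j-j_0}}\big[d_{j_0}(\Delta_{h_1}\cdots\Delta_{h_{j-j_0}}g)>j_0^{-30}\big]\ge1-1/j_0.
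\]
Moreover $\ell_j(g)\ge c_0$, where $c_0=\frac12\,10^{-5J}J^{-60}$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:tame}, the derivative is $j_0$-tame with probability at most $\sum_{n>j_0}n^{-2}\le1/j_0$. Any function within $j_0^{-30}$ of $\cP_{j_0}$ is $j_0$-tame, since it has a chart with $T=0$ and entropy at most $1$. This proves the first statement. For the second, take $j_0=J$ and apply Corollary~\ref{cor:crude}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1pc}]
Let $k_0=\max(J,\lceil4/\eps\rceil)$. By Lemma~\ref{lem:prune}, it suffices to show that $f$ is $k$-tame. Suppose it is not. Apply Corollary~\ref{cor:wild} with $j_0=k_0$, and then apply the contrapositive of Corollary~\ref{cor:crude}(i), with density $k_0^{-2}$, at each level from $k_0$ down to $2$. With probability at least $1-2/k_0>1-\eps$ we obtain
\[
d_1(\Delta_{h_1}\cdots\Delta_{h_{k-1}}f)>\delta_0:=(60k_0^2)^{-k_0}k_0^{-30}.
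\]
By \eqref{eq:d1}, this contradicts the hypothesis when $\eta=\delta_0^2/2$.
\end{proof}

\section{Deduction of the sharp inequality}\label{sec:deduce}

\subsection{Following the size of the logarithm}

Corollary~\ref{cor:wild} deals with functions that are not tame. For tame functions we compare $\|\lambda\|_0^2$, under repeated differentiation, with the random product defining $\Psi_k$.

Put $\Psi_0(v)=\min(1,v)$. Each $\Psi_n$ is increasing and concave and vanishes at $0$, so it is subadditive. Also $\Psi_n(v)\le\min(1,2^nv)$. For $n\ge1$ and $z$ uniform on $S^1$, we have $\Psi_n(v)=\EE\Psi_{n-1}(v|1-z|^2)$ and $\PP[|1-z|\ge1]=2/3$. Hence
\begin{equation}\label{eq:psi1}
\Psi_{n-1}(4v)\le4\Psi_{n-1}(v)\le6\Psi_n(v).
\end{equation}
The function $z\mapsto\Psi_{n-1}(v|1-z|^2)$ has total variation $2\Psi_{n-1}(4v)$ on $S^1$. Comparing a Riemann sum with the integral, we see that for each mode $\mu$,
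\begin{equation}\label{eq:psi2}
\big|\EE_h\Psi_{n-1}(vm_\mu(h))-\Psi_n(v)\big|\le\frac{12}p\Psi_n(v).
\end{equation}

Since $\|\lambda\|_0$ may be tiny, we need errors that are small relative to it. Call a chart \emph{balanced} if $\|\rho\|\le2\|\lambda\|_0$. A balanced $j$-chart satisfies
\begin{equation}\label{eq:bal}
d_j(g)\le\|T\|+\|\rho\|\le5\|\lambda\|_0.
\end{equation}

\begin{lemma}\label{lem:balanced}
Every $j$-tame function has a balanced $j$-chart.
\end{lemma}
\begin{proof}
If $d_j(g)\le j^{-22}$, take $T=0$ and let $\phi$ be a nearest element of $\cP_j$. Then $\|\rho\|=d_1(1+\rho)\le\sqrt2\|\rho\|_0$ by \eqref{eq:d1}. Otherwise use the chart from Lemma~\ref{lem:prune}. It has $\|\rho\|\le3j^{-25}$, and so $\|\lambda\|_0\ge d_j(g)-2\|\rho\|\ge\|\rho\|$.
\end{proof}

\begin{proposition}\label{prop:profile}
There is an absolute $c>0$ such that $\ell_j(g)\ge c\,\Psi_j(\|\lambda\|_0^2)$ whenever $j\ge J$ and $\lambda$ is the logarithm of a balanced $j$-chart for $g$.
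\end{proposition}
\begin{proof}
We prove this by induction with constants $c_j\le c_0$. Write $s=\|\lambda\|_0$, which we may assume is positive.

Let $j=J$ and $d=d_J(g)$. If $d\le J^{-22}$, compare the given chart with one that has $T=0$ and error $d$. Corollary~\ref{cor:unique} gives
\[
s\le d+O\big(J^7(d+\|\rho\|)^2\big)\le d+O(J^{-15})(d+s).
\]
So $s\le2d$ and $\Psi_J(s^2)\le2^{J+2}d^2$. If $d>J^{-22}$, then $\Psi_J(s^2)\le1\le J^{44}d^2$. In both cases Corollary~\ref{cor:crude}(ii) supplies a constant $c_J>0$.

Now let $j>J$. By \eqref{eq:mult}, $\|\lambda_h\|_0^2=s^2M(h)$, where $M(h)=\sum_\mu\nu_\mu m_\mu(h)$ and the weights $\nu_\mu=|a_\mu(\lambda)|^2/s^2$ sum to $1$. If $M(h)<j^{-4}$, then the modes with $m_\mu(h)\le2j^{-4}$ carry at least half the weight. By \eqref{eq:small}, this has probability $O(j^{-2})$. Call $h$ \emph{good} if $M(h)\ge j^{-4}$ and $h$ is not exceptional in Lemma~\ref{lem:derive}. We claim that good $h$ satisfy
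\begin{equation}\label{eq:step}
\ell_{j-1}(\Delta_hg)\ge(1-j^{-2})\,c_{j-1}\Psi_{j-1}\big(s^2M(h)\big).
\end{equation}

If $\Delta_hg$ is not $(j-1)$-tame, this follows from Corollary~\ref{cor:wild}. Otherwise $\Delta_hg$ has a balanced $(j-1)$-chart, with logarithm $\lambda'$. Put $s'=\|\lambda'\|_0$. Both charts are balanced and have errors $O(j^{-22})$, so Lemma~\ref{lem:derive} gives
\[
\big|s'-s\sqrt{M(h)}\big|\ll j^{-15}(s+s').
\]
As $\sqrt{M(h)}\ge j^{-2}$, we get $s'^2\ge(1-j^{-2})s^2M(h)$. The inductive hypothesis and concavity now give \eqref{eq:step}.

By Jensen's inequality and \eqref{eq:psi2},
\[
\EE_h\Psi_{j-1}\big(s^2M(h)\big)\ge\sum_\mu\nu_\mu\,\EE_h\Psi_{j-1}\big(s^2m_\mu(h)\big)\ge(1-12/p)\Psi_j(s^2).
\]
By \eqref{eq:psi1}, the $h$ that are not good contribute $O(j^{-2})\Psi_j(s^2)$ to the left side. Averaging \eqref{eq:step} therefore lets us take $c_j=(1-O(j^{-2}))c_{j-1}$. Since $J$ is large, $c_j\ge c_J/2$ for all $j$.
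\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $f$ take values in $S^1$. If $k<J$, the lower bound follows from Corollary~\ref{cor:crude}(ii). If $k\ge J$ and $f$ is not $k$-tame, it follows from Corollary~\ref{cor:wild}. In the remaining case it follows from Lemma~\ref{lem:balanced}, Proposition~\ref{prop:profile} and \eqref{eq:bal}.

In general write $f=|f|g$ with $g\colon H\to S^1$. For random $x,h_1,\dots,h_k$, let $Z=\Delta_{h_1}\cdots\Delta_{h_k}f(x)$, and let $Z'$ be the same expression for $g$. Then $Z=|Z|Z'$ with $|Z|\le1$, so $1-\Re Z'\le2(1-\Re Z)$. This gives $\ell_k(g)\le2\ell_k(f)$.

Let $Y$ be the sum of $1-|f|$ over the $2^k$ points $x+\sum_i\omega_ih_i$ with $\omega\in\{0,1\}^k$, and let $y=\EE Y\ge2^k\|f-g\|^2$. These points are pairwise independent, so $\EE Y^2\le y+y^2$. Since $|Z|\le e^{-Y}\le1/(1+Y)$, the Cauchy--Schwarz inequality gives, for $y>0$,
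\[
\ell_k(f)\ge\EE\frac Y{1+Y}\ge\frac{y^2}{\EE(Y+Y^2)}\ge\frac y{2+y}\ge\frac13\Psi_k(\|f-g\|^2).
\]
The resulting inequality is trivial for $y=0$. By subadditivity,
\[
\Psi_k(d_k(f)^2)\le2\Psi_k(d_k(g)^2)+2\Psi_k(\|f-g\|^2)\ll\ell_k(f).
\]

For the converse, fix a non-trivial character $\chi$ and let $f_a=\exp(ia\Re\chi)$ with $0<a\le1/4$. By Lemma~\ref{lem:sep}, non-constant elements of $\cP_k$ have distance at least $1$ from the function $1$. So $d_k(f_a)=d_1(f_a)$. Since $\|\Re\chi\|^2=1/2$,
\[
a/2\le a\sin(1)/\sqrt2\le\|f_a\|_0\le d_k(f_a)\le a.
\]
By continuity we can choose $a\le2\delta$ with $d_k(f_a)=\delta$. The $k$-fold derivative of $f_a$ is $\exp\big(ia\Re\big[\chi(x)\prod_i(1-\chi(h_i))\big]\big)$. Applying \eqref{eq:psi2} $k$ times, we get
\[
\ell_k(f_a)\le2\,\EE\min\Big(1,a^2\prod_i|1-\chi(h_i)|^2\Big)\le2(1+12/p)^k\Psi_k(a^2)\ll\Psi_k(\delta^2).\qedhere
\]
\end{proof}

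\begin{proof}[Proof of Corollary~\ref{cor:main}]
The expansion $\log|1-z|^2=-2\Re\sum_{n\ge1}z^n/n$ shows that this random variable has mean $0$ and variance $\pi^2/3$. It also has exponential moments near $0$. Let $W_k$ be a sum of $k$ independent copies, so that $\Psi_k(e^{-t})=\EE\min(1,e^{W_k-t})$.

(i) By the central limit theorem, $\inf_k\Psi_k(e^{-2\sqrt k})>0$. The hypothesis gives $\ell_k(f)\le\eps_0$, so Theorem~\ref{thm:main} applies if $\eps_0$ is small.

(ii) Suppose $t/\sqrt k\to\infty$ and $t/k\to0$. The moderate deviation theorem \cite[Theorem 3.7.1]{dz} gives $\log\PP[W_k\ge t]\sim-3t^2/(2\pi^2k)$. This probability is a lower bound for $\Psi_k(e^{-t})$. The inequality $\min(1,x)\le x^\theta$ with $\theta=3t/(\pi^2k)$ gives a matching upper bound. Thus for fixed $\beta>0$,
\[
\Psi_k\Big(\exp\big(-\beta\pi\sqrt{2k\log(1/\eps)/3}\big)\Big)=\eps^{\beta^2+o(1)}.
\]
Take $\beta$ close to $1$ on either side and apply the two halves of Theorem~\ref{thm:main}.

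(iii) Let $\chi(x)=e^{2\pi ix/N}$. If $\prod_{i<k}|1-\chi(h_i)|\le k^{-2}$, then $\Delta_{h_1}\cdots\Delta_{h_{k-1}}f$ is uniformly within $1/k$ of $1$. As $N\to\infty$, the probability of this event tends to $\PP[W_{k-1}\le-4\log k]=1/2-o(1)$. Hence
\[
\|f\|_{U^k}^{2^k}=\EE_{h_1,\dots,h_{k-1}}|\EE_x\Delta_{h_1}\cdots\Delta_{h_{k-1}}f(x)|^2\ge1/2-o(1).
\]
The function $\theta\mapsto e^{ik\cos\theta}$ has an absolutely convergent Fourier series, with coefficients $O(k^{-1/3})$ by van der Corput's lemma. For large $N$ this bounds the correlation of $f$ with every $\phi\in\cP_2$. By Lemma~\ref{lem:sep}, the correlation of any character with any $\phi\in\cP_k\setminus\cP_2$ tends to $0$ uniformly as $N\to\infty$, and so the same is true for $f$.
\end{proof}

\appendix
\section{Cyclic groups of even order}\label{app:two}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let $M$ be a power of $2$, large in terms of $\eta$. Let $m$ be the power of $2$ in $[k,2k)$, and put $n=Mm$. It suffices to find $f$ on $\ZZ/n\ZZ$. Indeed, we may then pull it back to $\ZZ/n\ZZ\times\ZZ/n'\ZZ$ for any odd $n'$, and bound correlations on each coset of the first factor.

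We first show that \emph{every} $f\colon\ZZ/n\ZZ\to\{\pm1\}$ has $\ell_k(f)\le e^{-ck}$. Write $f=(-1)^q$, where $q$ takes values in $\FF_2$, and let $S=S^1$. Over $\FF_2$ we have $(S-1)^n=S^n-1=0$, and $S^h-1$ is a multiple of $(S-1)^{\gcd(h,n)}$. Therefore
\[
\ell_k(f)\le2\,\PP\Big[\sum_{i=1}^k\gcd(h_i,n)<n\Big].
\]
If $2^r<n$, then $\gcd(h,n)=2^r$ with probability $2^{-r-1}$. So for large $k$, the bounded variable $\min(\gcd(h,n),2^{8M})$ has mean at least $4M$. As $n<2Mk$, Hoeffding's inequality gives $\ell_k(f)\le e^{-ck}$ with $c=c(M)>0$.

Next we count polynomial phases. Those in $\cP_k$ with $\phi(0)=1$ are the $n$-periodic sequences of the form $\exp\big(2\pi i\sum_{r=1}^{k-1}\alpha_r\binom xr\big)$ with $\alpha_r\in\RR/\ZZ$. Periodicity is equivalent to
\[
\sum_{r>l}\binom n{r-l}\alpha_r=0\qquad(0\le l\le k-2).
\]
This system is triangular with diagonal entries $n$, so it has exactly $n^{k-1}$ solutions. By the same count, the $m$-periodic ones form a subgroup of index $M^{k-1}$. Thus each $\phi\in\cP_k$ is one of $M^{k-1}$ fixed functions multiplied by an $m$-periodic unimodular function. It follows that $\cP_k$ has an $\eta/2$-net in $L^\infty$ consisting of at most $M^kO(1/\eta)^{2k}$ unimodular functions.

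Choose $f$ uniformly at random. By Hoeffding's inequality, its correlation with a given member of the net exceeds $\eta/2$ with probability at most $4\exp(-\eta^2Mk/16)$. For $M$ large, a union bound completes the proof.
\end{proof}

\end{document}
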